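\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BL}{\mathbb L}
\newcommand{\BN}{\mathbb N}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\BM}{\mathsf{BM}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
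\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{Higher rank Donaldson--Thomas invariants of points over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vanishing cycle cohomology of the Quot scheme of points on a Calabi--Yau $3$-fold has $p$-torsion exactly when the cohomology of the $3$-fold does, and we compute it away from these primes. On $\BA^3$ we also lift the product formula of Cazzaniga--Ralaivaosaona--Ricolfi to an isomorphism of motives with integer coefficients.
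\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the integral structure behind the formula
\begin{equation}\label{eq:CRR}
\sum_{n\geq 0}\left[\Quot_{\BA^3}(\OO^{\oplus r},n)\right]_{\mathrm{vir}}q^n=\prod_{m\geq 1}\prod_{k=0}^{rm-1}\left(1-\BL^{2+k-\frac{rm}{2}}q^m\right)^{-1}
\end{equation}
of Cazzaniga, Ralaivaosaona and Ricolfi \cite{CRR}, whose rank $1$ case is due to Behrend, Bryan and Szendr\H{o}i \cite{BBS}. An identity in a Grothendieck ring does not determine cohomology groups, and in particular it leaves their torsion open. We lift \eqref{eq:CRR} to integral cohomology, on an arbitrary Calabi--Yau $3$-fold, and to integral motives on $\BA^3$.

By a \emph{Calabi--Yau $3$-fold} we mean a smooth connected quasi-projective complex $3$-fold $Y$ with a nowhere vanishing $3$-form. It need not be compact or simply connected. Let $F$ be a vector bundle of rank $r\geq 1$ on $Y$. The scheme $\Quot_Y(F,n)$ is locally modelled on the critical locus $\Quot_{\BA^3}(\OO^{\oplus r},n)$, and the integral sheaves of vanishing cycles of these models glue canonically to a perverse sheaf $\Phi$ (cf.~\S\,\ref{sec:gluing}). For $0\leq d\leq 6$, set
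\[
\mathsf P_d(T,q)=\prod_{m\geq 1}\prod_{k=0}^{rm-1}\left(1-(-1)^dT^{\,d-2+2k-rm}q^m\right)^{-(-1)^d}.
\]
For $T=\BL^{1/2}$, the series $\mathsf P_6$ is the right-hand side of \eqref{eq:CRR}. Our main result is the following.

\begin{thm}\label{thmA}
Let $F$ be a vector bundle of rank $r\geq1$ on a Calabi--Yau $3$-fold $Y$.
\begin{enumerate}
\item For every $n\geq 1$ and every prime $p$, the group $H_c^*(\Quot_Y(F,n),\Phi)$ has $p$-torsion if and only if $H^*(Y,\BZ)$ has $p$-torsion.
\item Let $\Bbbk$ be a field and $b_d=\dim H_c^d(Y,\Bbbk)$. Then, coefficient by coefficient,
\begin{equation}\label{eq:main}
\sum_{n\geq 0}\sum_{i\in\BZ}\dim H_c^i\left(\Quot_Y(F,n),\Phi\otimes\Bbbk\right)T^iq^n\ \leq\ \prod_{d=0}^6\mathsf P_d(T,q)^{b_d}.
\end{equation}
Equality holds if $\Bbbk$ has characteristic $0$, or if it has characteristic $p$ and $H^*(Y,\BZ)$ has no $p$-torsion.
\end{enumerate}
\end{thm}

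Thus the integral cohomology groups are completely determined whenever $H^*(Y,\BZ)$ is torsion-free. On $\BA^3$ they are free, with ranks given by \eqref{eq:CRR}. On a smooth quintic they are free, with ranks given by $\mathsf P_0\mathsf P_2\mathsf P_3^{204}\mathsf P_4\mathsf P_6$.

The closest earlier results have rational coefficients or hold in a Grothendieck ring. Davison \cite{Dav} for $r=1$, and Ricolfi \cite{Ric} for all $r$, showed that the rational vanishing cycle cohomology of $\Quot_{\BA^3}(\OO^{\oplus r},n)$ is pure, so that \eqref{eq:CRR} is its Poincar\'e series. Virtual motives of $\Quot_Y(F,n)$ were defined and computed in \cite{BBS,Ric}. The characteristic $0$ case of Theorem \ref{thmA} is a globalisation of results of Davison--Meinhardt and Davison \cite{DM,Dav}, which we use as an input. Their proofs depend on the decomposition theorem and do not see torsion. For Hilbert schemes of projective surfaces with torsion-free cohomology, the absence of torsion is due to Markman \cite{Mar} in the Poisson case and to Totaro \cite{TotS} in general. Totaro also treated two points on a manifold of any dimension \cite{Tot2}. When $Y$ has $p$-torsion, we bound the mod $p$ Betti numbers but do not compute them.

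For the second result, write $\Quot_{\BA^3}(\OO^{\oplus r},n)$ as the critical locus of the trace function $f$ on the noncommutative Quot scheme $U$. In Voevodsky's category $\DM(\BC,\BZ)$, put $\{d\}=(d)[2d]$ and
\[
\mathsf M_{r,n}=\operatorname{Cone}\left(M(f^{-1}(1))\to M(U)\right)^\vee\{n^2+rn\}.
\]
The class of this motive is the image of $\BL^{-n^2}([f^{-1}(0)]-[f^{-1}(1)])$, that is, of $\BL^{rn/2}$ times the virtual motive \cite{BBS,Ric}.

\begin{thm}\label{thmB}
There is an isomorphism $\mathsf M_{r,n}\cong\bigoplus_d\BZ\{d\}^{\oplus c_{n,d}}$ in $\DM(\BC,\BZ)$, where $c_{n,d}$ is the coefficient of $\BL^{d-rn/2}q^n$ in \eqref{eq:CRR}.
\end{thm}

In \S\,\ref{sec:global} we prove \eqref{eq:main} as a Morse inequality: a real cell of dimension $d$ in $Y$ contributes a factor $\mathsf P_d$, and cells which cancel in homology contribute nothing. Cutting a configuration space along cells or handles is a classical idea, see \cite{BCT}. The contribution of one cell is computed in \S\,\ref{sec:local}, where Theorem \ref{thmB} is also proved.

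\section{Background material}

Sheaves are taken in the analytic topology, and all functors and tensor products are derived. We write $\Conf_\ell(Y)\subset Y^\ell$ for the ordered configuration space.

\subsection{The local model}\label{sec:model}

Let $\fg=\mathfrak{gl}_n$ and $f=\Tr A_3[A_1,A_2]\colon\fg^3\to\BC$. Let $U$ be the quotient by $\GL_n$ of the space of triples in $\fg^3$ together with $r$ vectors generating $\BC^n$ under the $A_i$. It is a smooth variety of dimension $2n^2+rn$. The map $\rho\colon U\to M=\fg^3/\!\!/\GL_n$ is projective, and the determinant of the tautological bundle is $\rho$-ample. We keep the letter $f$ for the induced functions on $U$ and $M$. By \cite[Thm.~2.6]{BR}, the critical locus of $f$ on $U$ is $\Quot_{\BA^3}(\OO^{\oplus r},n)$.

We normalise vanishing cycles by $\phi_f\mathcal G=(R\Gamma_{\{\re f\leq 0\}}\mathcal G)|_{f^{-1}(0)}$. This functor is perverse exact, and it commutes with smooth pullback, proper direct image and Verdier duality. Put
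\[
\Phi=\phi_f\BZ_U[2n^2+rn],\qquad K_n=\pi_*\Phi,
\]
where $\pi\colon\Quot_{\BA^3}(\OO^{\oplus r},n)\to\Sym^n\BA^3$ is the proper map recording the support.

For a finitely supported family $\bn=(n_{m,j})_{m\geq 1,\,j\geq 0}$ of nonnegative integers, set $|\bn|=\sum mn_{m,j}$ and $J(\bn)=\sum jn_{m,j}$. For any variety $Y$ there is a finite map
\[
a_\bn\colon S_\bn(Y)=\prod_{m,j}\Sym^{n_{m,j}}Y\to\Sym^{|\bn|}Y,\qquad (D_{m,j})\mapsto\sum mD_{m,j}.
\]

\begin{prop}[\cite{DM,Dav}]\label{prop:DM}
For $Y=\BA^3$ there is an isomorphism
\begin{equation}\label{eq:rational}
K_n\otimes\BQ\ \cong\ \bigoplus_{\bn}a_{\bn*}\BQ_{S_\bn(Y)}\Bigl[\sum_{m,j}n_{m,j}(4+2j-rm)\Bigr],
\end{equation}
where the sum is over all $\bn$ with $|\bn|=n$ and $n_{m,j}=0$ for $j\geq rm$.
\end{prop}

This combines two statements. The framed integrality formula of \cite{DM} expresses $\bigoplus_nK_n\otimes\BQ$, up to shifts, as the symmetric algebra on the BPS sheaves tensored with $H^*(\BP^{rm-1})$. By \cite[\S\,5]{Dav}, the $m$-th BPS sheaf is the constant perverse sheaf on the small diagonal. See also \cite{Ric}.

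\subsection{Conic sheaves}

Let $\BR_{>0}$ act linearly, with nonnegative weights, on a real vector space. Let $X$ be a closed invariant subset, $i\colon X_0\to X$ the fixed locus, and $\mathrm{pr}\colon X\to X_0$ the limit map. A bounded complex $\mathcal G$ on $X$ is \emph{conic} if its cohomology sheaves are locally constant on orbits. In this case \cite[Prop.~3.7.5]{KS} gives
\begin{equation}\label{eq:contraction}
\mathrm{pr}_*\mathcal G\cong i^*\mathcal G,\qquad i^!\mathcal G\cong\mathrm{pr}_!\mathcal G.
\end{equation}
We apply this to $M$ and to symmetric products of vector spaces, embedded by homogeneous invariants.

\subsection{Borel--Moore motives}\label{sec:BM}

In \S\,\ref{sec:local} we work in two settings at once. In the \emph{motivic setting}, $\mathsf D(S)$ is the category $\DM(S,\BZ)$ of \cite{CD}. In the \emph{Betti setting}, it is the derived category of sheaves of abelian groups on $S$, and $\{d\}=[2d]$.

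Let $g\colon\fX\to S$ be a map from a quotient stack to a variety. We put $\BM(\fX/S)=g_*\omega_\fX\in\mathsf D(S)$, where $\omega_{\fX}$ is the dualising object. As usual this is defined by a limit of finite dimensional Borel constructions \cite{TotM}, and $\CH(\fX)$ denotes the equivariant Chow group \cite{EG}. If $\fX$ is smooth of dimension $d$, then $\BM(\fX/S)=g_*\one\{d\}$.

These objects have localisation triangles. Passing to an affine bundle of rank $d$ twists them by $\{d\}$, and base change along $i\colon S'\to S$ corresponds to $i^!$. If $X$ is a smooth variety of dimension $\ell$, proper over $S$, then in the motivic setting
\begin{equation}\label{eq:corr}
\Hom\left(\BM(X/S)\{-j\},\BM(\fX/S)[i]\right)=
\begin{cases}\CH_{\ell-j}(X\times_S\fX)&i=0,\\0&i>0.\end{cases}
\end{equation}
Cycle classes give the corresponding morphisms in the Betti setting.

Let $S$ be smooth and connected. We call an object of $\DM(S,\BZ)$ \emph{split} if it has the form $\bigoplus_{d\leq d_0}\BM(S_d/S)\{d\}$, with each $S_d\to S$ finite \'etale. Such a sum equals the corresponding product, because motivic cohomology vanishes in negative weights.

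\begin{lemma}\label{lem:split}
An extension of two split objects is their direct sum. A morphism of split objects is invertible if it is invertible at one closed point of $S$.
\end{lemma}

\begin{proof}
The first claim is the case $i=1$ of \eqref{eq:corr}. The component of a morphism from twist $d$ to twist $d'$ is a cycle class of codimension $d'-d$ on a finite \'etale cover of $S$. It vanishes unless $0\leq d'-d\leq\dim S$. The morphism is therefore invertible if its diagonal components are. These are maps of local systems of free abelian groups, and can be tested at one point.
\end{proof}

\subsection{Multisymmetric functions}\label{sec:multi}

Consider the ring of symmetric functions over $\BZ$ in infinitely many pairs of variables $(x_i,y_i)$. By Vaccarino's theorem \cite{Vac}, it is the polynomial ring on the elementary symmetric functions $e_d(x_1^ay_1^b,x_2^ay_2^b,\dots)$, with $d\geq1$ and $\gcd(a,b)=1$.

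Let $\Lambda=\bigoplus_n\Lambda_n$ be the subring, graded by degree in $x$, of functions in whose monomials $y_i$ occurs only when $x_i$ does. Its rank in bidegree $(n,j)$ is the number of $\bn$ with $|\bn|=n$ and $J(\bn)=j$. The generators with $a\geq 1$ lie in $\Lambda$, and there is exactly one of them, denoted $\epsilon_{m,j}$, in each bidegree $(m,j)$ with $m\geq1$ and $j\geq0$. The subring they generate is saturated and has the same ranks as $\Lambda$. Hence
\begin{equation}\label{eq:poly}
\Lambda=\BZ[\epsilon_{m,j}\mid m\geq 1,\ j\geq 0].
\end{equation}

\section{DT cohomology of the Quot scheme of points on a Calabi--Yau 3-fold}\label{sec:global}

Fix $Y$, its volume form, and $F$. For $\Omega\subset Y$, let $Q_n(\Omega)\subset\Quot_Y(F,n)$ be the locus of quotients supported in $\Omega$. We first construct $\Phi$ and compute its rational cohomology. We then deduce Theorem \ref{thmA} from a local statement, Proposition \ref{prop:local}, whose proof occupies \S\,\ref{sec:local}.

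\subsection{The sheaf of vanishing cycles}\label{sec:gluing}

A \emph{chart} is a volume preserving holomorphic open embedding $u\colon\Omega\to\BC^3$ of a possibly disconnected open subset of $Y$. Every finite subset of $Y$ lies in the domain of a chart.

Multiplication by the coordinates of $u$ maps the frame bundle of the tautological bundle on $Q_n(\Omega)$ equivariantly to $\crit f\subset\fg^3$. The pullback of $\phi_f\BZ_{\fg^3}[2n^2+rn]$ descends to a complex $\Phi_u$ on $Q_n(\Omega)$. A trivialisation of $F$ on $\Omega$ identifies $Q_n(\Omega)$ with an open subset of the local model, and $\Phi_u$ with the restriction of $\Phi$. As $F$ is trivial near any finite set, $\Phi_u$ is perverse. In the same way, a holomorphic family of charts $(u_b)$, parametrised by a complex manifold $B$, defines a complex $\Phi_B$ on $Q_n(\Omega)\times B$.

\begin{lemma}\label{lem:moser}
The cohomology sheaves of $\Phi_B$ are locally constant on each slice $\{x\}\times B$.
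\end{lemma}

\begin{proof}
This is a Moser type argument. Take $B$ to be a small polydisc, put $g_b=u_b\circ u_0^{-1}$, and let $A\in\crit f$ represent $x$ in the chart $u_0$. The maps $g_b$ act on commuting triples near $A$ by holomorphic functional calculus. It suffices to extend this action to a holomorphic family of local automorphisms of $\fg^3$ preserving $f$.

For a coordinate $b_i$ on $B$, the vector field $\xi=(\partial g_b/\partial b_i)\circ g_b^{-1}$ is divergence free. It induces a vector field on $\crit f$, which we extend to a vector field $\widetilde\xi$ on $\fg^3$ near $A$, holomorphic in $b$. Let $I$ be the ideal generated by the partial derivatives of $f$, that is, by the entries of the commutators. The class of $\widetilde\xi f$ modulo $I^2$ does not depend on the extension. We claim that it is zero.

By Krull's intersection theorem, this can be checked modulo powers of the maximal ideal of $(A,0)$. There it involves only a finite jet of $\xi$ at the joint spectrum of $A$ and at $b=0$. Write $\xi$ locally as a curl and interpolate its vector potential by polynomials. By linearity and symmetry we may then assume that $\xi=(\partial_2P,-\partial_1P,0)$ for a polynomial $P$. Choose noncommutative lifts of $P$ and of its derivatives. Modulo $I^2$, the Leibniz rule gives
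\[
\widetilde\xi f\equiv\Tr\bigl(\partial_1P\,[A_1,A_3]\bigr)+\Tr\bigl(\partial_2P\,[A_2,A_3]\bigr)\equiv\Tr\,[P,A_3]=0.
\]

By the claim, $\widetilde\xi f=\eta f$ for a vector field $\eta$ with coefficients in $I$. The field $\zeta_{i,b}=\widetilde\xi-\eta$ annihilates $f$ and agrees with $\widetilde\xi$ along $\crit f$. Integrating $\sum_ib_i\zeta_{i,tb}$ over $0\leq t\leq1$ gives the required automorphisms for small $b$.
\end{proof}

By Lemma \ref{lem:moser} and proper base change, the pullback of $\Phi_B$ along a path $[0,1]\to B$ is pulled back from $Q_n(\Omega)$. We obtain a \emph{parallel transport} isomorphism between the sheaves attached to the two end points. The same argument on $[0,1]^2$ shows that it is invariant under homotopy of paths in $B$. An \emph{isotopy} is a finite concatenation of paths in holomorphic families of charts.

\begin{lemma}\label{lem:isotopy}
Any two charts around a finite set $\Sigma$ are isotopic near $\Sigma$. Any two isotopies between them induce the same parallel transport on $Q_n(\Omega)$, for a small enough neighbourhood $\Omega$ of $\Sigma$.
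\end{lemma}

\begin{proof}
Fix volume preserving coordinates $z$ centred at each of the $\ell$ points of $\Sigma$. The holomorphic family $u^s(z)=u(0)+s^{-1}(u(sz)-u(0))$ joins any chart to one which is affine near each point. It can be applied to all members of a family at once, so it deforms a closed isotopy into a loop of affine charts. Germs of affine charts are parametrised by $\Conf_\ell(\BC^3)\times\SL_3(\BC)^\ell$, which is connected and simply connected. By compactness, all charts occurring in these homotopies are defined and injective on a common neighbourhood of $\Sigma$.
\end{proof}

The uniqueness in Lemma \ref{lem:isotopy}, applied to the support of each quotient, shows that these local isomorphisms agree on overlaps and satisfy the cocycle condition. Perverse sheaves form a stack, so the following definition makes sense.

\begin{definition}
The perverse sheaf $\Phi$ on $\Quot_Y(F,n)$ is obtained by gluing the $\Phi_u$ by parallel transport. We put $K_n=\pi_*\Phi$, where $\pi$ is the support map to $\Sym^nY$.
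\end{definition}

\begin{remark}
For $(\BA^3,\OO^{\oplus r})$ this is the sheaf of \S\,\ref{sec:model}. The gluing maps are locally induced by biholomorphisms preserving $f$, as in the construction of the DT sheaf of an oriented d-critical locus \cite{BBDJS}. The signs which are fixed there by an orientation are fixed here by parallel transport. We use only the definition above. For the d-critical structure coming from derived geometry and its local models, see \cite{RS}.
\end{remark}

\begin{lemma}\label{lem:constant}
Let $m_1+\dots+m_\ell=n$ with all $m_i>0$. The cohomology sheaves of $K_n$ become constant after pullback along $\Conf_\ell(Y)\to\Sym^nY$, $(y_i)\mapsto\sum m_i[y_i]$.
\end{lemma}

\begin{proof}
On the local model, use the family of charts which translate neighbourhoods of the $\ell$ points independently. Parallel transport and proper base change show that the pullback of $\mathcal H^j(K_n)$ is locally constant. Since $\Conf_\ell(\BC^3)$ is simply connected, it is constant, say with value $H$.

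In general, a chart $u$ and a trivialisation of $F$ on $\Omega$ identify the pullback to $\Conf_\ell(\Omega)$ with the constant sheaf $H$. Near a given $(y_i)$, any two such pairs are joined by a chain of paths in holomorphic families; for the trivialisations, use rescaling and the connectedness of $\GL_r$. Along such a path, the map induced on $H$ by parallel transport is transport in the constant sheaf $H$ along the path $(u_b(y_i))$ in $\Conf_\ell(\BC^3)$. This is the identity, so all the identifications agree.
\end{proof}

In particular, $K_n$ is constructible for the stratification of $\Sym^nY$ by multiplicities, and the groups in Theorem \ref{thmA} are finitely generated.

\subsection{Rational coefficients}

\begin{prop}\label{prop:rational}
The isomorphism \eqref{eq:rational} holds for every $Y$ and $F$. Consequently \eqref{eq:main} is an equality in characteristic $0$.
\end{prop}

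\begin{proof}
Let $\eta$ be the first Chern class of the tautological bundle. The relative hard Lefschetz theorem holds for $\eta$ and $\rho_*\BQ_U[\dim U]$. Applying $\phi_f$ gives it for $K_n\otimes\BQ$ on the local model, because $\Sym^n\BA^3\to M$ is finite and injective. The class $\eta$ is defined on $\Quot_Y(F,n)$ and the assertion is local on $\Sym^nY$, so it holds for $Y$. By Deligne's criterion \cite{Del}, the complex $K_n\otimes\BQ$ is the sum of its shifted perverse cohomology sheaves.

By Proposition \ref{prop:DM}, each of these is locally a sum of intersection complexes of local systems on the strata. The decomposition by strict support is unique, so it is global. Each stratum has the form $\Conf_\ell(Y)/\Gamma$ for a finite group $\Gamma$. By Lemma \ref{lem:constant}, the local systems which occur come from representations of $\Gamma$. They are therefore determined by their restrictions to $\Conf_\ell(\Omega)/\Gamma$, for a single coordinate ball $\Omega$.

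The right-hand side of \eqref{eq:rational} is a sum of shifted intersection complexes of the same kind, and the two sides agree over $\Sym^n\Omega$. They are thus isomorphic. The last assertion follows from Macdonald's formula $H_c^*(\Sym^aY,\BQ)=\Sym^aH_c^*(Y,\BQ)$, with the graded symmetric power, on putting $k=rm-1-j$.
\end{proof}

\subsection{Quotients supported on cells}

Fix a field $\Bbbk$. A locally closed subset $Z\subset Y$ is \emph{acyclic} if $H_c^*(Z,\Bbbk)=0$. It is a \emph{cell} if it is homeomorphic to some $\BR^d$ and is a smooth submanifold near at least one of its points. Given disjoint locally closed subsets $Z_1,\dots,Z_s$ and integers $n_1+\dots+n_s=n$, put
\[
\mathsf H(Z_1,\dots,Z_s)=H_c^*\Bigl(\prod_j\Sym^{n_j}Z_j,\ K_n\otimes\Bbbk\Bigr),
\]
where $K_n$ is pulled back along addition of cycles.

\begin{lemma}\label{lem:acyclic}
If $Z_1$ is acyclic and $n_1>0$, then $\mathsf H(Z_1,\dots,Z_s)=0$. In general, $\mathsf H$ does not change if $Z_1$ is replaced by an open or closed subset with acyclic complement.
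\end{lemma}

\begin{proof}
Suppose that $Z_1$ is acyclic and $\ell\geq1$. The space $Z_1^\ell$ has no compactly supported cohomology. It is stratified by $\Conf_\ell(Z_1)$ and copies of $\Conf_{\ell'}(Z_1)$ with $1\leq\ell'<\ell$. By induction, $H_c^*(\Conf_\ell(Z_1),\Bbbk)=0$.

Stratify $\prod_j\Sym^{n_j}Z_j$ by multiplicities. Each stratum is the quotient of some $\prod_j\Conf_{\ell_j}(Z_j)$, with $\ell_1\geq1$, by a free action of a finite group. On this cover the cohomology sheaves of $K_n\otimes\Bbbk$ are iterated extensions of constant sheaves, by Lemma \ref{lem:constant}. Their compactly supported cohomology therefore vanishes. By the Cartan--Leray spectral sequence it also vanishes on the quotient. This proves the first claim. For the second, stratify by the number of points in the complement and apply the first.
\end{proof}

\begin{lemma}\label{lem:factor}
On the local model, let $\Omega_1,\Omega_2\subset\BC$ be disjoint open sets and $a+b=n$. The restriction of $\Phi$ to the open subset $Q_a(\Omega_1\times\BC^2)\times Q_b(\Omega_2\times\BC^2)$ is $\Phi\boxtimes\Phi$.
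\end{lemma}

\begin{proof}
Consider the open substack of $[\fg^3/\GL_n]$ where $A_1$ has $a$ eigenvalues in $\Omega_1$ and $b$ in $\Omega_2$, and put $A_1$ in block diagonal form. This substack is a vector bundle over an open part of $[\mathfrak{gl}_a^3/\GL_a]\times[\mathfrak{gl}_b^3/\GL_b]$, whose fibres are the off-diagonal blocks of $A_2$ and $A_3$.

The function $f$ is the sum of the two smaller trace functions and $\Tr A_3^{\mathrm{off}}[A_1,A_2^{\mathrm{off}}]$. The last term is a perfect pairing between two complex vector bundles of rank $2ab$. It shifts vanishing cycles by $[-4ab]$, with no twist, since either bundle orients the vanishing sphere. We conclude by the Thom--Sebastiani theorem \cite{Mas} and the identity $2n^2-4ab=2a^2+2b^2$.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $Z_1,\dots,Z_s\subset Y$ be disjoint cells, and let $W_j\subset\BC^3$ be any real linear subspace with $\dim W_j=\dim Z_j$. Then
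\[
\mathsf H(Z_1,\dots,Z_s)\cong\bigotimes_jH_c^*\left(\Sym^{n_j}W_j,K_{n_j}\otimes\Bbbk\right),
\]
where the right-hand side is computed on the local model.
\end{lemma}

\begin{proof}
The inclusion of an open ball in $\BR^d$ is an isomorphism on $H_c^*$, so it has acyclic complement. By Lemma \ref{lem:acyclic} we may shrink each $Z_j$ to a small ball around a smooth point $y_j$. Trivialise $F$ near these points and choose a chart in which their first coordinates are distinct. By Lemma \ref{lem:factor} and translation invariance, we are reduced to one cell $Z\subset\BC^3$, smooth at the origin, and one subspace $W$.

Choose a common complement $N$ of $T_0Z$ and $W$. After shrinking, $Z$ is the graph of a map from an open ball $D\subset W$ to a closed ball $\overline D{}'\subset N$. Both $Z$ and $D\times\{0\}$ are closed in $D\times\overline D{}'$, and both inclusions are isomorphisms on $H_c^*$. By Lemma \ref{lem:acyclic} we may replace $Z$ successively by $D\times\overline D{}'$, by $D$, and by $W$.
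\end{proof}

The contribution of one cell is given by the next result, proved in \S\,\ref{sec:end}.

\begin{prop}\label{prop:local}
For every field $\Bbbk$ and every real linear subspace $W\subset\BC^3$ of dimension $d$,
\[
\sum_{n,i}\dim H_c^i\left(\Sym^nW,K_n\otimes\Bbbk\right)T^iq^n=\mathsf P_d(T,q).
\]
\end{prop}

\subsection{Deducing Theorem \ref{thmA}}

\begin{proof}[Proof of part \textup{(2)}]
Choose a finite semialgebraic triangulation of a projective compactification of $Y$ for which the boundary is a subcomplex. The open simplices in $Y$ are cells. They form a basis of a complex $(C_\bullet,\partial)$ computing $H_*^{\mathrm{BM}}(Y,\Bbbk)$.

We divide the $d$-cells into three sets. Choose a set $\mathcal T_d$ of $d$-cells whose boundaries form a basis of $\partial C_d$. A $d$-cycle is determined by its coordinates outside $\mathcal T_d$. We can therefore choose a set $\mathcal B_d$, disjoint from $\mathcal T_d$, such that the projection $\partial C_{d+1}\to\Bbbk^{\mathcal B_d}$ is bijective. The set $\mathcal E_d$ of remaining $d$-cells has $b_d$ elements.

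List the cells in the order $\dots,\mathcal T_d,\mathcal E_d,\mathcal B_d,\mathcal T_{d+1},\dots$, so that every initial segment has closed union. The union of the cells in $\mathcal B_d\cup\mathcal T_{d+1}$ is acyclic, because its chain complex is the isomorphism $\Bbbk^{\mathcal T_{d+1}}\to\Bbbk^{\mathcal B_d}$. Thus $Y$ has a finite filtration by closed subsets whose successive differences $Z_j$ are either acyclic or cells, with exactly $b_d$ cells of dimension $d$.

Stratify $\Sym^nY$ by the number of points in each $Z_j$. The number of points in a closed set is upper semicontinuous, so the strata $\prod_j\Sym^{n_j}Z_j$ can be ordered with closed partial unions. The dimension of $H_c^i(\Sym^nY,K_n\otimes\Bbbk)$ is then at most the sum of the corresponding dimensions for the strata. By Lemma \ref{lem:acyclic}, strata with a point in an acyclic piece contribute zero. By Lemma \ref{lem:cells} and Proposition \ref{prop:local}, the others contribute $\prod_d\mathsf P_d^{b_d}$ in total. This proves \eqref{eq:main}.

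Suppose that $\Bbbk$ has characteristic $p$ and $H^*(Y,\BZ)$ has no $p$-torsion. By Poincar\'e duality the numbers $b_d$ are the same for $\Bbbk$ and for $\BQ$. Then \eqref{eq:main} and Proposition \ref{prop:rational} bound the mod $p$ Betti numbers of $\Phi$ by the rational ones. The universal coefficient theorem gives the opposite inequality, so they are equal.
\end{proof}

\begin{proof}[Proof of part \textup{(1)}]
If $H^*(Y,\BZ)$ has no $p$-torsion, the equality just proved shows that $H_c^*(\Quot_Y(F,n),\Phi)$ has none.

For the converse, put $Q=\Quot_Y(F,n)$ and $\delta=(r+2)n$. Let $Q^\circ\subset Q$ be the locus of quotients supported at $n$ distinct points. It is smooth and connected of dimension $\delta$, so $\Phi[-\delta]$ restricts to a local system of rank one on it. By Lemma \ref{lem:cells} and the case $d=0$ of Proposition \ref{prop:local}, over all fields, the stalk of $K_n$ at a cycle with $\ell$ distinct points lies in degrees at most $rn-4\ell$. The stratum of such a cycle has real dimension $6\ell$. Hence $H_c^i(Q\setminus Q^\circ,\Phi)=0$ for $i>\delta-2$, and
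\[
H_c^\delta(Q^\circ,\Phi)\cong H_c^\delta(Q,\Phi).
\]
This group has positive rank by Proposition \ref{prop:rational}, so the local system is trivial and the group is $\BZ$. By Verdier duality there is a class $\varepsilon\in H^{-\delta}(Q,\mathbb D\Phi)$ which restricts to a generator of $H^0(Q^\circ,\BZ)$.

Let $\alpha\in H^i(Y,\BZ)$ have order $p$, so that $2\leq i\leq5$. Represent $\alpha$ by a map to a topological abelian group $K(\BZ,i)$, and sum over the points of a cycle. This gives a class $\alpha^{(n)}\in H^i(\Sym^nY,\BZ)$ with $p\alpha^{(n)}=0$. Fixing length one quotients at distinct points $y_2,\dots,y_n$ embeds the restriction of $\BP(F)$ to $Y\setminus\{y_2,\dots,y_n\}$ in $Q^\circ$. There $\pi^*\alpha^{(n)}\cup\varepsilon$ restricts, up to sign, to the pullback of $\alpha$, which is nonzero because $i\leq5$. So $H^*(Q,\mathbb D\Phi)$ has $p$-torsion. By duality, so does $H_c^*(Q,\Phi)$.
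\end{proof}

\section{The local calculation via commuting matrices}\label{sec:local}

Throughout this section we work on the local model. Let $\fC_n$ be the stack of commuting pairs $(A_1,A_2)$ modulo $\GL_n$, that is, of sheaves of length $n$ on $\BA^2$. Put $\BS=\Sym^n\BA^1$. The eigenvalues of $A_1$ and $A_2$ define maps $\fC_n\to\BS^2$ and $\tau\colon M\to\BS^2$. We regard $\fC_n$ as a stack over $\BS$ through the eigenvalues of $A_1$.

\subsection{Dimensional reduction}

Let $\iota$ be the inclusion of $f^{-1}(1)$ in $M$. In either setting of \S\,\ref{sec:BM}, define a functor $\mathsf V\colon\mathsf D(M)\to\mathsf D(\BS^2)$ by
\[
\mathsf V(\mathcal G)=\operatorname{fib}\left(\tau_*\mathcal G\to\tau_*\iota_*\iota^*\mathcal G\right).
\]
The next lemma combines dimensional reduction, as used in \cite{BBS,Dav}, with an argument on the diagonal in the spirit of \cite{ES}. It replaces the wall-crossing identity of \cite{CRR}.

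\begin{lemma}\label{lem:summand}
The object $\mathsf V(\rho_*\one_U)$ is a direct summand of $\BM(\fC_n/\BS^2)\{-n^2\}$. In the Betti setting it is the direct image of $\Phi[-2n^2-rn]$.
\end{lemma}

\begin{proof}
The variety $U$ is open in the vector bundle $\fX=[\fg^3\times(\BC^n)^r/\GL_n]$ over $[\fg^3/\GL_n]$, and it is proper over $M$. By \eqref{eq:corr}, the closure of the diagonal of $U$ in $U\times_M\fX$ defines a map $\BM(U/M)\to\BM(\fX/M)$. Its composite with restriction to $U$ is the identity. Thus $\rho_*\one$ is a direct summand of $g_*\one$, where $g\colon[\fg^3/\GL_n]\to M$.

Scaling $A_3$ identifies the part of $g$ over $f\neq0$ with the product of $\BG_m$ and the part over $f=1$. So $g_*\one$ satisfies base change along $\iota$. Now $\fg^3\to\fg^2$ is a vector bundle, while $f^{-1}(1)\subset\fg^3$ is an affine bundle over the open set of noncommuting pairs. The stack $[\fg^2/\GL_n]$ has dimension $n^2$. The localisation triangle therefore gives $\mathsf V(g_*\one)=\BM(\fC_n/\BS^2)\{-n^2\}$.

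In the Betti setting, put $\mathcal G=\rho_*\BZ_U$ and $\mathcal G'=R\Gamma_{\{\re f\leq0\}}\mathcal G$. Scaling $A_3$ identifies $\{\re f>0\}$ with the product of $f^{-1}(1)$ and a half plane, compatibly with $\mathcal G$ and $\tau$. Hence $\mathsf V(\mathcal G)=\tau_*\mathcal G'$. Both $\mathcal G'$ and its restriction $\phi_f\mathcal G$ to $f^{-1}(0)$ are conic for this scaling. They agree on the fixed locus, and $\tau$ factors through the limit map. By \eqref{eq:contraction}, we get $\tau_*\mathcal G'=\tau_*\phi_f\mathcal G=\tau_*\rho_*\phi_f\BZ_U$.
\end{proof}

\subsection{Pairs with one nilpotent matrix}\label{sec:nilp}

Let $\fN_n\subset\fC_n$ be the locus where $A_1$ is nilpotent. As in \cite{FF,BMo}, stratify it by the Jordan type $\lambda=(1^{a_1}2^{a_2}\cdots)$ of $A_1$. The stratum is $\fN_\lambda=[\mathfrak z_\lambda/Z_\lambda]$, where $\mathfrak z_\lambda$ is the centraliser algebra and $Z_\lambda$ is its group of units. This group is an extension of $L_\lambda=\prod_m\GL_{a_m}$ by a unipotent group.

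The Borel--Moore motive of each stratum is split. By Lemma \ref{lem:split}, $\CH(\fN_n)=H^{\mathrm{BM}}_*(\fN_n,\BZ)$ is free, and it is filtered with graded pieces $\CH(BL_\lambda)$. The strata have dimension $0$. Hence the rank of $\CH_{-j}(\fN_n)$ is the number of $\bn$ with $|\bn|=n$ and $J(\bn)=j$. Up to nilpotents, the fibre of $\fC_n$ over $D=\sum_tn_t[t]\in\BS$ is $\fC_D=\prod_t\fN_{n_t}$, and the same stratification gives $\CH(\fC_D)=\bigotimes_t\CH(\fN_{n_t})$.

We shall identify $\bigoplus_n\CH(\fN_n)$ with $\Lambda$, in such a way that collision of eigenvalues becomes multiplication. For the related commutativity of Hall products, see \cite{Hen,JN}.

For $\bm=(m_1,\dots,m_N)\in\BN^N$ with sum $n$, let $H_\bm$ be the variety of tuples of pairwise disjoint subschemes
\[
Z_i=\{g_i(z_1)=0,\ z_2=h_i(z_1)\}\subset\BA^2,
\]
where $g_i$ is monic of degree $m_i$ and $\deg h_i<m_i$. Consider the map
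\[
e_\bm\colon H_\bm\times B\BG_m^N\to\fC_n,\qquad(Z_i,L_i)_i\mapsto\bigoplus_i\OO_{Z_i}\otimes L_i.
\]
It is smooth, because $H_\bm\to\Hilb^n\BA^2$ is \'etale and $\Hilb^n\BA^2\to\fC_n$ is smooth.

The reduced fibre of $H_\bm$ over $D$ is a disjoint union of nonempty open subsets of $\BA^n$. They are indexed by the matrices $(m_{it})$ with row sums $m_i$ and column sums $n_t$, through $g_i=\prod_t(z_1-t)^{m_{it}}$. For $\gamma\in\CH(\fC_D)$, the class $e_\bm^*\gamma$ is thus given on each component by a polynomial $P_{(m_{it})}$ in the classes $y_i=c_1(L_i)$. Summing over all $\bm$ and letting $N\to\infty$, we define
\[
\theta_D(\gamma)=\sum_{(m_{it})}P_{(m_{it})}(y)\prod_{i,t}x_{it}^{m_{it}}.
\]
For $D=n[0]$ this series is symmetric, and $y_i$ does not occur in the terms with $m_i=0$. We obtain a map $\theta\colon\CH(\fN_n)\to\Lambda_n$. For general $D$, the Chinese remainder theorem gives
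\begin{equation}\label{eq:product}
\theta_D\Bigl(\bigotimes_t\gamma_t\Bigr)=\prod_t\theta(\gamma_t)(x_{1t},x_{2t},\dots;y_1,y_2,\dots).
\end{equation}

\begin{lemma}\label{lem:theta}
The map $\theta$ is an isomorphism, and each $\theta_D$ is injective.
\end{lemma}

\begin{proof}
The source and target of $\theta$ are free, with equal finite ranks in each degree. It suffices to prove injectivity modulo each prime $p$.

Order the Jordan strata so that the partial unions are closed. Let $0\neq\gamma\in\CH(\fN_n)/p$, and take the smallest partial union from which $\gamma$ is pushed forward. A class on that union representing $\gamma$ has nonzero restriction $\gamma_\lambda\in\CH(BL_\lambda)/p$ to the last stratum $\fN_\lambda$. Let $\bm$ be the list of parts of $\lambda$. Over $n[0]$ the image of $e_\bm$ is open in $\fN_n$ and contained in $\fN_\lambda$, and $\BG_m^N$ maps isomorphically to a maximal torus of $L_\lambda$. So the coefficient of $x^\bm$ in $\theta(\gamma)$ is the restriction of $\gamma_\lambda$ to this torus. It is nonzero, as $L_\lambda$ is a product of general linear groups.

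The injectivity of $\theta_D$ now follows from \eqref{eq:product}, by extracting the monomials in which each index $i$ occurs with at most one $t$.
\end{proof}

From now on we identify $\CH(\fC_D)$ with $\bigotimes_t\Lambda_{n_t}$.

\begin{lemma}\label{lem:collision}
Let $t_1,\dots,t_\ell$ be affine linear functions of $s\in\BA^1$ with distinct values at $s=1$, and map $\BA^1$ to $\BS$ by $D(s)=\sum_an_a[t_a(s)]$. Let $\gamma\in\CH(\BA^1\times_\BS\fC_n)$ have Gysin restrictions $\gamma_s\in\CH(\fC_{D(s)})$. If $\gamma_1=\bigotimes_a\epsilon_a$ with $\epsilon_a\in\Lambda_{n_a}$, then
\[
\gamma_0=\bigotimes_t\ \prod_{a\,:\,t_a(0)=t}\epsilon_a.
\]
\end{lemma}

\begin{proof}
The scheme $\BA^1\times_\BS H_\bm$ is covered by the closed subvarieties on which $g_i=\prod_a(z_1-t_a(s))^{m_{ia}}$. Each of them is isomorphic to an open subset of $\BA^1\times\BA^n$. Hence $e_\bm^*\gamma$ is a $\BZ[y]$-linear combination of their fundamental classes. Restriction to $s=1$ shows that its coefficients are those of $\theta_{D(1)}(\gamma_1)$.

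At $s=0$, the subvariety indexed by $(m_{ia})$ restricts, with multiplicity one, to the component indexed by $m_{it}=\sum_{t_a(0)=t}m_{ia}$. So $\theta_{D(0)}(\gamma_0)$ is obtained from $\theta_{D(1)}(\gamma_1)$ by the substitution $x_{ia}\mapsto x_{i,t_a(0)}$. The claim follows from \eqref{eq:product} and Lemma \ref{lem:theta}.
\end{proof}

\subsection{Decomposition over the eigenvalues}

Write $S_\bn=S_\bn(\BA^1)$. It is an affine space of dimension $\ell=\sum n_{m,j}$. We need the following statement relative to $\BS$, since we shall impose real conditions on the eigenvalues. For rational counterparts, see \cite{Dav,KV}.

\begin{prop}\label{prop:decomposition}
In both settings there is an isomorphism
\[
\bigoplus_{|\bn|=n}\BM(S_\bn/\BS)\{-J(\bn)\}\ \xrightarrow{\ \sim\ }\ \BM(\fC_n/\BS).
\]
\end{prop}

\begin{proof}
\emph{Construction.} Let $S_\bn^\circ\subset S_\bn$ be the open set where all $\ell$ points are distinct. Up to nilpotents, $S_\bn^\circ\times_\BS\fC_n$ is the quotient of $\Conf_\ell(\BA^1)\times\prod_{m,j}\fN_m^{n_{m,j}}$ by the free action of $\prod_{m,j}\mathfrak S_{n_{m,j}}$. Represent each generator $\epsilon_{m,j}\in\CH_{-j}(\fN_m)$ with $n_{m,j}>0$ by a cycle on the total space of $\mathcal V^{\oplus N}$, where $\mathcal V$ is the tautological bundle and $N$ is large. The exterior product of these cycles is invariant as a cycle, so it descends to the quotient. Taking its closure gives a class
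\[
\gamma_\bn\in\CH_{\ell-J(\bn)}(S_\bn\times_\BS\fC_n).
\]
By \eqref{eq:corr}, these classes define the map in the statement.

\emph{Closed points.} Let $s=(D_{m,j})\in S_\bn$. Lift $s$ to $\BA^\ell$ and join it by a line to a point with distinct coordinates. At the latter point $\gamma_\bn$ restricts to the tensor product of the chosen generators. By Lemma \ref{lem:collision}, its Gysin restriction at $s$ is
\begin{equation}\label{eq:monomials}
\bigotimes_t\ \prod_{m,j}\epsilon_{m,j}^{\operatorname{mult}_tD_{m,j}}.
\end{equation}
Apply $i_D^!$ to our map, where $i_D$ is the inclusion of a closed point $D\in\BS$. The source becomes a sum of Tate objects, one for each pair $(\bn,s)$ with $a_\bn(s)=D$, and the map on this summand is the class \eqref{eq:monomials}. By \eqref{eq:poly}, these classes form a basis of $\CH(\fC_D)=H_*^{\mathrm{BM}}(\fC_D,\BZ)$. The motive of $\fC_D$ is split, so $i_D^!$ of our map is an isomorphism. In the Betti setting both sides are bounded below with constructible cohomology, and the proof is complete.

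\emph{The motivic setting.} By localisation it suffices to check the map after $!$-restriction to each stratum $S\subset\BS$ of fixed multiplicities. By Lemma \ref{lem:split} and the previous step, we only need both restrictions to be split. For the source, this holds because $a_\bn^{-1}(S)_{\mathrm{red}}\to S$ is finite \'etale.

Stratify $S\times_\BS\fC_n$ by the Jordan type of $A_1$. A stratum lies over a finite \'etale cover $S'\to S$, which labels each eigenvalue by a partition. Over $S'$ there is a universal $\BC[z_1]$-module of this type, and the stratum is a vector bundle over the classifying stack of its automorphism group. This group is an extension, by an iterated extension of vector groups, of a product of Weil restrictions of general linear groups along finite \'etale covers of $S'$. The unipotent part only contributes a Tate twist. The classifying stack of each Weil restriction is approximated by Weil restrictions of Grassmannians. The Schubert cells stratify these into affine bundles over finite \'etale covers of $S'$, and the strata of any given codimension stabilise in the limit. By Lemma \ref{lem:split}, the target is split as well.
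\end{proof}

\subsection{Proofs of Proposition \ref{prop:local} and Theorem \ref{thmB}}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:local}]
For $\Bbbk=\BQ$, restrict \eqref{eq:rational} to $\Sym^nW$ and apply Macdonald's formula. It remains to show that the dimensions do not depend on $\Bbbk$. By Lemma \ref{lem:cells}, one subspace $W$ of each dimension is enough. Set
\[
E_i^n(W)=H^{-i}_{\Sym^nW}\left(\Sym^n\BC^3,K_n\right).
\]
Since $K_n\otimes\Bbbk$ is self-dual, the analogous group with coefficients in $\Bbbk$ is dual to $H_c^i(\Sym^nW,K_n\otimes\Bbbk)$. The proposition therefore holds for $W$ if all $E_i^n(W)$ are torsion-free.

For $d\geq2$ we take $W=W_1\times W_2\times\BC$, with each $W_j$ equal to $0$, $\BR$ or $\BC$. Let $\fC_n(W_1,W_2)$ be the locus where the eigenvalues of $A_j$ lie in $W_j$. Taking cohomology with supports in Lemma \ref{lem:summand}, we find that
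\begin{equation}\label{eq:summand}
E_i^n(W)\ \text{ is a direct summand of }\ H^{\mathrm{BM}}_{i-rn}\left(\fC_n(W_1,W_2),\BZ\right).
\end{equation}
Note also that $\Sym^a\BR\cong\BR\times[0,\infty)^{a-1}$ has no Borel--Moore homology for $a\geq2$.

\emph{The cases $d=4,5,6$.} Take $W_2=\BC$. By Proposition \ref{prop:decomposition}, the Borel--Moore homology of $\fC_n(W_1,\BC)$ is a sum of shifts of that of the spaces $\prod_{m,j}\Sym^{n_{m,j}}W_1$. It is torsion-free for $W_1=0$, $\BR$ and $\BC$.

\emph{The cases $d=2,3$.} Take $W_1=0$ and $W_2=\BR^e$, where $e=d-2$. Use the Jordan strata of \S\,\ref{sec:nilp}. The set of eigenvalues of $A_2\in\mathfrak z_\lambda$ is that of its image in the semisimple quotient $\prod_m\mathfrak{gl}_{a_m}$. The radical of $\mathfrak z_\lambda$ and the unipotent radical of $Z_\lambda$ have the same dimension. So the stratum has the Borel--Moore homology of $\prod_m[\mathfrak{gl}_{a_m}(W_2)/\GL_{a_m}]$, where $\mathfrak{gl}_a(W_2)$ is the set of matrices with eigenvalues in $W_2$.

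In any given degree and for large $N$, the stack $[\mathfrak{gl}_a(W_2)/\GL_a]$ can be replaced by the locus in $\Quot_{\BA^1}(\OO^{\oplus N},a)$ supported on $W_2$, with homological degrees lowered by $2aN$. Hermite normal form stratifies this locus by the spaces
\[
\prod_{j=0}^{N-1}\left(\Sym^{\nu_j}W_2\times\BC^{(N-1-j)\nu_j}\right),\qquad\sum_j\nu_j=a.
\]
Over any field, the Poincar\'e series of $\bigoplus_nH_*^{\mathrm{BM}}(\fC_n(0,W_2))$ is therefore at most
\[
\prod_{m\geq1}\prod_{j\geq0}\left(1-(-1)^eT^{\,e-2-2j}q^m\right)^{-(-1)^e}.
\]
By \eqref{eq:summand}, over $\BQ$ it is at least $\mathsf P_d(T,T^{-r}q)$, which is the same product restricted to $j<rm$. The stack does not depend on $r$, so we may let $r\to\infty$. The upper bound is thus attained over $\BQ$, and hence over every field. It follows that $H_*^{\mathrm{BM}}(\fC_n(0,W_2),\BZ)$ is torsion-free.

\emph{The cases $d=0,1$.} Let $W^\perp$ be a real complement of $W$, and let $\mathrm{pr}\colon\Sym^n\BC^3\to\Sym^nW$ be induced by the projection. By Lemma \ref{lem:constant}, the complex $K_n$ is conic for the scalings of $W$ and of $W^\perp$. Applying the two parts of \eqref{eq:contraction} gives
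\[
H_c^i(\Sym^nW,K_n)=H^i_{\{0\}}(\Sym^nW,\mathrm{pr}_*K_n)=E_{-i}^n(W^\perp).
\]
With $W^\perp=\BC^3$ or $\BR\times\BC^2$, this group is torsion-free by the cases $d=6,5$.
\end{proof}

The proof of Theorem \ref{thmA} is now complete.

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $\rho$ is proper, the direct image of $\mathsf V(\rho_*\one_U)$ to a point is $\mathsf M_{r,n}\{-n^2-rn\}$. By Lemma \ref{lem:summand} and Proposition \ref{prop:decomposition}, the motive $\mathsf M_{r,n}$ is a direct summand of
\[
\bigoplus_{|\bn|=n}\BZ\{\dim S_\bn-J(\bn)+rn\}.
\]
It is compact, so it is a summand of a finite subsum. The group $\Hom(\BZ\{d\},\BZ\{d'\})$ is $\BZ$ for $d=d'$ and zero otherwise. Hence every such summand is itself a finite sum of motives $\BZ\{d\}$.

By Lemma \ref{lem:summand}, the Betti realisation of $\mathsf M_{r,n}$ is $R\Gamma(\Quot_{\BA^3}(\OO^{\oplus r},n),\Phi)[rn]$. By duality, the multiplicity of $\BZ\{d\}$ is the rank of $H_c^{2d-rn}(\Quot_{\BA^3}(\OO^{\oplus r},n),\Phi)$. Proposition \ref{prop:local} for $W=\BC^3$ shows that this rank is $c_{n,d}$.
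\end{proof}

\end{document}
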